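\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Sharp regularity thresholds]{Sharp regularity thresholds for the prescribed mean curvature equation in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how rough the right-hand side of the Neumann problem
\[
-\dv\big(\nabla u/\sqrt{1+|\nabla u|^2}\,\big)=h(x,u)\ \text{ in }\Omega\subset\R^N,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,
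\]
can be before its bounded variation solutions become singular. For $h$ non-increasing in $u$, the threshold is described by one ordinary differential equation, which is the same in all dimensions. In particular, the Lipschitz hypothesis of the classical gradient estimate can be replaced by a concave modulus of continuity $\omega$ if and only if $\int_0^1(r\,\omega(r))^{-1/2}dr=\infty$. For the capillarity equation, $h=g(x)-\kappa u$ with $\kappa>0$, the critical H\"older exponent of $g$ is $1/3$. At this exponent all solutions are regular if $[g]_{1/3}^3<162\,\kappa^2$, while a local singular solution exists in the case of equality.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper studies the regularity of the bounded variation solutions of
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
-\M u=h(x,u)&\text{in }\Omega,\\[1ex]
\partial_\nu u=0&\text{on }\partial\Omega,
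\end{array}\right.
\qquad \M u=\dv\bigg(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\bigg),
\end{equation}
where $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $C^2$ with outer normal $\nu$. Throughout, $\omega,\gamma\in C[0,\infty)$ are fixed functions such that
\begin{itemize}
\item[$(m_1)$] \emph{$\omega$ and $\gamma$ are non-decreasing and vanish at $0$, $\omega$ is concave and positive in $(0,\infty)$, and $\gamma$ is convex.}
\end{itemize}
They measure the roughness of $h\in C(\R^N\times\R)$ in $x$ and its decrease in $u$:
\begin{itemize}
\item[$(h_1)$] \emph{$|h(x,s)-h(y,s)|\le\omega(|x-y|)$ for all $x,y,s$;}
\item[$(h_2)$] \emph{$h(x,s)-h(x,t)\le-\gamma(s-t)$ for all $x$ and all $s\ge t$.}
\end{itemize}
The choice $\gamma\equiv0$ is allowed, and covers every $h$ independent of $u$. If these conditions are known only for $x,y$ in a compact set $E$, then $\min_{y\in E}\{h(y,s)+\omega(|x-y|)\}$ is an extension satisfying them everywhere.

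For $u\in BV(\Omega)$ we write $Du=\nabla u\,dx+D^su$ for the Lebesgue decomposition of $Du$, and
\[
\A(u)=\int_\Omega\sqrt{1+|\nabla u|^2}\,dx+|D^su|(\Omega).
\]
Let $U\subset\R^N$ be open. We call $u\in BV(\Omega)$ a \emph{bounded variation solution in $U$} if $h(\cdot,u)\in L^1(\Omega\cap U)$ and
\begin{equation}\label{1.2}
\A(u+\phi)-\A(u)\ge\int_\Omega h(x,u)\,\phi\,dx
\end{equation}
for every bounded $\phi\in BV(\Omega)$ vanishing outside a compact subset of $U$. Taking $U=\R^N$ gives the solutions of \eqref{1.1}. Taking $U\subset\Omega$ gives the local solutions of the equation, with no boundary condition. By Anzellotti's theory \cite{Anz}, for $N=1$ this is the notion used in \cite{LO1}. The solution is \emph{regular} if $u\in W^{2,p}_{\rm loc}(\Ob\cap U)$ for all $p<\infty$, in which case it satisfies the equation a.e.\ and the boundary condition on $\partial\Omega\cap U$. Otherwise it is \emph{singular}.

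Regularity hinges on a gradient bound. The interior bound is due to Bombieri, De Giorgi and Miranda \cite{BDGM} for $h=0$. For $h$ Lipschitz in $x$ and non-increasing in $u$, see Ladyzhenskaya and Ural'tseva \cite{LU}, Bombieri and Giusti \cite{BG} and Trudinger \cite{Tr}. Other proofs were given in \cite{Ko,Ba,Wa}. For the resulting regularity of bounded variation solutions see \cite{Giu}, and for the Neumann problem see \cite{MX}. As far as we know, these results and their recent refinements \cite{Xu,LX} all need a bound on a first derivative of $h$ with respect to $x$. This is so also for the capillarity equation.

Sharp results have been available only for $N=1$. L\'opez-G\'omez and Omari \cite[Thm.~7.1]{LO1} proved that a solution is regular at a point $z$ where the curvature $h(x)$ passes from positive to negative values, provided $(\int_x^zh)^{-1/2}$ fails to be integrable on one side of $z$. They also showed that jumps can form otherwise. In \cite{LO2} they derived criteria of this kind from a strong maximum principle for ordinary differential equations. The arguments of both papers are one-dimensional. For the related total variation denoising problem, it is known in higher dimensions that the solution inherits continuity or Lipschitz continuity from the datum \cite{CCN,Me,Po}.

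\smallskip
\noindent\textbf{Example.} The function $u=x_1^{1/3}$ is a singular local solution of
\[
-\M u=\frac{6u}{(1+9u^4)^{3/2}}
\]
(see Section \ref{s4.2}). The right-hand side is smooth, so the monotonicity in $(h_2)$ cannot be dropped. The same function solves $-\M u+u=g(x)$ for some $g\in C^{0,1/3}$.

\smallskip
Our main finding is that, for every $N$, regularity is governed by the initial value problem
\begin{equation}\tag{$P_\theta$}
4\theta\,w''=\omega(w)-\gamma(t),\qquad w(0)=w'(0)=0 .
\end{equation}
A \emph{positive solution} of $(P_\theta)$ is a $C^2$ solution on some interval $[0,\delta]$ that is positive in $(0,\delta]$. One should think of $w(t)$ as the distance between two level sets of $u$ whose heights differ by $t$. Then $w'(0)=0$ describes a vertical tangent. The regularity condition is
\begin{itemize}
\item[$(m_2)$] \emph{for some $\theta\in(0,1)$, the problem $(P_\theta)$ has no positive solution.}
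\end{itemize}

Section \ref{s2} analyzes $(P_\theta)$ and constructs barriers. Section \ref{s3} proves a gradient estimate under $(m_2)$, up to the boundary and without convexity of $\Omega$. Section \ref{s4} contains the two halves of the main result.
\begin{itemize}
\item Under $(h_1)$, $(h_2)$ and $(m_2)$, every bounded variation solution is regular (Theorem \ref{th4.1}).
\item If $(P_1)$ has a positive solution, then in every dimension some $h$ satisfying $(h_1)$ and $(h_2)$ admits a singular local solution (Theorem \ref{th4.2}).
\end{itemize}
The only pairs $(\omega,\gamma)$ left undecided are those for which $(P_\theta)$ has a positive solution for all $\theta<1$ but not for $\theta=1$. This does not happen in the two basic cases, which are treated in Section \ref{s5}.

The first case is $h=h(x)$. By Theorem \ref{th5.1}, continuity, regularity and the a priori gradient bound are each equivalent to
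\begin{equation}\label{1.3}
\int_0^1\frac{dr}{\sqrt{\varpi(r)}}=\infty,\qquad\text{where }\ \varpi(r)=\int_0^r\omega(s)\,ds.
\end{equation}
Since $r\omega(r)/2\le\varpi(r)\le r\omega(r)$, this is the condition in the abstract. It is also V\'azquez's condition for the strong maximum principle \cite{Va}. For $h=-\sgn(x-z)\,\omega(|x-z|)$ it coincides with the criterion of \cite{LO1}. That criterion is pointwise and one-sided, and is not contained in ours.

The second case is the capillarity equation $-\M u+\kappa u=g(x)$, with $\kappa>0$ and $g\in C^{0,\alpha}$. By Theorem \ref{th5.2}, solutions gain two derivatives if $\alpha>1/3$, and may gain nothing if $\alpha<1/3$. At $\alpha=1/3$ the outcome is decided by the explicit constant $162$.

The proof doubles the variables, following Ishii and Lions \cite{IL}, from whom we also take the passage from a H\"older to a Lipschitz bound. For the mean curvature operator see also \cite{Ba}. Comparison of the modulus of continuity with a one-dimensional profile is the method of Andrews and Clutterbuck \cite{AC}, and the link between regularity and an ordinary maximum principle comes from \cite{LO2}. The main difficulty is that localization tilts the two gradients at the contact points. Lemma \ref{le3.1} couples the two operators so that the singular error caused by the tilt is of fourth order. This allows us to localize with an arbitrarily small loss in the constant $4$ of $(P_1)$.

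\section{The associated initial value problem}\label{s2}

Our first result shows that a positive subsolution is enough to produce a positive solution.

\begin{lemma}\label{le2.1}
Let $\theta>0$.
\begin{enumerate}
\item[(a)] Every positive solution of $(P_\theta)$ satisfies $\omega(w)\ge\gamma$ near $0$. Hence it is convex and increasing there.
\item[(b)] The problem $(P_\theta)$ has a positive solution if some $w_0\in C[0,\delta]$, positive in $(0,\delta]$, satisfies
\begin{equation}\label{2.1}
4\theta\,w_0(t)\le\int_0^t(t-s)\big(\omega(w_0(s))-\gamma(s)\big)^+ds,\qquad 0\le t\le\delta .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be a positive solution on $[0,\delta]$ either of $(P_\theta)$, or of the same problem with right-hand side $(\omega(w)-\gamma)^+$. Set $F=\omega(w)-\gamma$, and let $(a,b)$ be a component of $\{F<0\}\cap(0,\delta)$. On $(a,b)$ the function $w$ is concave, and by $(m_1)$ so is $F$. As $F(a)=0$, we cannot have $F(b)=0$. Thus $b=\delta$, and there is at most one component. If $a=0$, then $w$ is concave with $w(0)=w'(0)=0$, which contradicts $w>0$. So $F\ge0$ near $0$. This proves (a).

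For (b), shrink $\delta$ so that $w_0\le1$ and $\omega(1)\delta^2\le8\theta$. The right-hand side of \eqref{2.1}, divided by $4\theta$, defines an order preserving map of the set $\{0\le w\le1\}$ into itself. The iterates of $w_0$ increase to a fixed point $w\ge w_0$. It solves $4\theta w''=(\omega(w)-\gamma)^+$ with zero initial data, and by the first paragraph it solves $(P_\theta)$ near $0$.
\end{proof}

The next lemma provides barriers which stay small on an arbitrarily long interval, even after lower order terms are added.

\begin{lemma}\label{le2.2}
Suppose that $(P_\theta)$ has no positive solution. Let $\theta_1>\theta$, let $K,M,\delta>0$ and let $j\in\{0,1\}$. Then there are $\eta>0$ and $w\in C^2[0,M]$ such that
\begin{equation}\label{2.2}
4\theta_1w''=(\omega(w)-\gamma(t))^++K(w+w')+\eta,\qquad w(0)=0,\quad w'(0)=j\eta,
\end{equation}
and $w>0$, $w'>0$, $w+w'\le\delta$ in $(0,M]$. If $j=0$, one can also require that $(w')^2\le w$.
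\end{lemma}

\begin{proof}
Decreasing $\delta$, we may assume that $\omega(\delta)+(K+1)\delta\le2\theta_1$. We have $\omega(w)\le\omega(1)(1+w)$. Hence, by Peano's theorem and Gronwall's lemma, \eqref{2.2} has a solution $w_\eta$ on $[0,M]$ for each $\eta\in(0,1]$. These solutions are strictly convex, increasing, and uniformly bounded in $C^2$. Along a sequence $\eta\to0$ they converge in $C^1$ to a convex solution $\bar w\ge0$ of \eqref{2.2} with $\eta=0$.

We claim that $\bar w\equiv0$. If not, let $t_0<M$ be its last zero, and put $w_0(t)=\bar w(t_0+t)$. Then $w_0(0)=w_0'(0)=0$, and $w_0\le tw_0'$ by convexity. As $\gamma$ is non-decreasing, one integration gives
\[
4\theta_1w_0'(t)\le\int_0^t(\omega(w_0)-\gamma)^+ds+K(t+t^2)\,w_0'(t).
\]
For small $t$ we have $4\theta_1-K(t+t^2)\ge4\theta$, and a second integration gives \eqref{2.1}. By Lemma \ref{le2.1}, this contradicts the hypothesis.

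Thus $w=w_\eta$ satisfies $w+w'\le\delta$ for some $\eta\le\delta$. Then $w''\le1/2$ by the choice of $\delta$, so that $((w')^2)'\le w'$. For $j=0$ this gives $(w')^2\le w$.
\end{proof}

In the two cases of main interest, the solvability of $(P_\theta)$ can be decided explicitly.

\begin{lemma}\label{le2.3}
Let $\theta>0$.
\begin{enumerate}
\item[(a)] If $\gamma\equiv0$, then $(P_\theta)$ has no positive solution if and only if \eqref{1.3} holds.
\item[(b)] Let $\omega(r)=Lr^\alpha$ and $\gamma(t)=\kappa t^\beta$, with $L,\kappa>0$ and $0<\alpha\le1\le\beta$. Set
\[
\alpha_*=\frac{\beta}{\beta+2},\qquad L_\theta=\min_{c>0}\ \big(\kappa+4\theta(\beta+1)(\beta+2)c\big)\,c^{-\alpha_*}.
\]
Then $(P_\theta)$ has a positive solution if and only if either $\alpha<\alpha_*$, or $\alpha=\alpha_*$ and $L\ge L_\theta$. Moreover, $L_\theta=\theta^{\alpha_*}L_1$, and $L_1^3=162\,\kappa^2$ when $\beta=1$.
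\end{enumerate}
\end{lemma}

\begin{proof}
(a) A positive solution satisfies $2\theta(w')^2=\varpi(w)$, and hence $t=\sqrt{2\theta}\int_0^{w(t)}\varpi^{-1/2}dr$. Conversely, this formula defines a positive solution when the integral converges.

(b) Let $w$ be a positive solution. By Lemma \ref{le2.1}(a), near $0$ we have $Lw^\alpha\ge\kappa t^\beta$ and $w$ is increasing. Integrating the equation twice gives $8\theta w\le Lt^2w^\alpha$. Therefore
\[
(\kappa/L)^{(1-\alpha)/\alpha}\,t^{\beta(1-\alpha)/\alpha}\le w^{1-\alpha}\le\frac{L}{8\theta}\,t^2
\]
for small $t$, which forces $\alpha\le\alpha_*$. If $\alpha=\alpha_*$, the same bounds show that $c=\limsup_{t\to0}w(t)/t^{\beta+2}$ is positive and finite. For each $c'>c$ we have $4\theta w''\le(L(c')^\alpha-\kappa)t^\beta$ near $0$. Integrating twice and letting $c'\to c$ gives $4\theta(\beta+1)(\beta+2)c\le Lc^\alpha-\kappa$. Thus $L\ge L_\theta$.

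Conversely, $w_0=c\,t^{2/(1-\alpha)}$ satisfies $4\theta w_0''\le\omega(w_0)-\gamma$ near $0$ for a suitable $c>0$. If $\alpha<\alpha_*$, any small $c$ works, since $2\alpha/(1-\alpha)<\beta$. If $\alpha=\alpha_*$ and $L\ge L_\theta$, take the $c$ realizing the minimum. Now apply Lemma \ref{le2.1}(b).

The formula for $L_\theta$ follows by rescaling $c$. For $\beta=\theta=1$ the minimum is attained at $c=\kappa/48$, and $L_1^3=(3\kappa/2)^3\cdot48/\kappa=162\,\kappa^2$.
\end{proof}

\section{A priori gradient bounds}\label{s3}

We begin with the factorization used to couple the operators at two points.

\begin{lemma}\label{le3.1}
Let $e_1,\dots,e_N$ be an orthonormal basis, and let $P$ be the orthogonal projection onto $e_N^\perp$. If $|b|<1$ and $|Pb|\le1/2$, then $I-b\otimes b=\sum_{i=1}^N\xi_i\otimes\xi_i$, where
\[
|P\xi_i-e_i|\le|Pb|^2,\quad |\xi_i\cdot e_N|\le2|Pb|\quad(i<N),\qquad
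\xi_N=\Big(\frac{1-|b|^2}{1-|Pb|^2}\Big)^{1/2}e_N .
\]
\end{lemma}

\begin{proof}
Put $k=\sqrt{1-|Pb|^2}$ and $b_i=b\cdot e_i$. On $e_N^\perp$, the symmetric map $S=I-Pb\otimes Pb/(1+k)$ satisfies $S^2=I-Pb\otimes Pb$ and $S(Pb)=kPb$. For $i<N$ define $\xi_i=Se_i-(b_ib_N/k)e_N$. The stated bounds are immediate. The tangential block of $\sum\xi_i\otimes\xi_i$ is $S^2$, and the mixed block is $-b_NS(Pb)/k=-b_NPb$. The last diagonal entry is $(b_N^2|Pb|^2+1-|b|^2)/k^2=1-b_N^2$.
\end{proof}

In the following estimate, $B_r$ denotes the open ball of radius $r$ about a fixed point. The viscosity term will be needed in Section \ref{s4}.

\begin{theorem}\label{th3.1}
Assume $(m_2)$, and let $R\in(0,1]$ and $M,\Lambda>0$. There is a constant $C_*$, depending only on $\Omega,\omega,\gamma,R,M,\Lambda$, with the following property. Let $h$ satisfy $(h_1)$ and $(h_2)$, let $\e\ge0$, and let $v\in C^2(\Omega\cap B_{4R})\cap C^1(\Ob\cap B_{4R})$ solve
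\begin{equation}\label{3.1}
-\e\Delta v-\M v=h(x,v)\ \text{ in }\Omega\cap B_{4R},\qquad\partial_\nu v=0\ \text{ on }\partial\Omega\cap B_{4R}.
\end{equation}
If $\osc v\le M$ and $|h(\cdot,v)|\le\Lambda$, then $|\nabla v|\le C_*$ in $\Omega\cap B_R$.
\end{theorem}

\begin{proof}
Fix $\theta$ as in $(m_2)$, and fix $\theta<\theta_1<\theta_2<1$. We will use the barriers of Lemma \ref{le2.2}, with $K$ and $\delta$ chosen at the end. The constants $C$, $C_i$, and those implicit in $O(\cdot)$, depend only on the data listed in the statement. In particular, they do not depend on $K$, $\delta$ or $\e$. We take $\delta\le R$, and so small, in terms of the data, that the expansions below are valid.

\smallskip
\noindent\emph{A modified distance.}
By the exterior ball condition, there is $k>0$ such that $(x-y)\cdot\nu(x)\ge-k|x-y|^2$ for $x\in\partial\Omega$ and $y\in\Ob$. Composing the signed distance to $\partial\Omega$ with a suitable function of one variable, we obtain $\zeta\in C^2(\R^N)$, with bounded first and second derivatives, such that
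\[
1\le e^{2\zeta}\le1/\theta_2,\qquad\partial_\nu\zeta=k+1\ \text{ on }\partial\Omega .
\]
Define the symmetric functions
\[
m(x,y)=e^{\zeta(x)+\zeta(y)}\in[1,1/\theta_2],\qquad\rho(x,y)=m(x,y)\,|x-y| .
\]
For $x\in\partial\Omega$ and $y\in\Ob\setminus\{x\}$ we have
\begin{equation}\label{3.2}
\nabla_x\rho\cdot\nu(x)=m\Big(\frac{(x-y)\cdot\nu(x)}{|x-y|}+(k+1)|x-y|\Big)>0 .
\end{equation}

\smallskip
\noindent\emph{The two-point function.}
Fix $x_0\in\Ob\cap B_{2R}$ and set $\chi(x)=MR^{-2}\rho(x,x_0)^2$. For $|x-x_0|\le R$,
\begin{equation}\label{3.3}
|\nabla\chi|+|D^2\chi|\le C,\qquad|\nabla\chi|^2\le C\chi .
\end{equation}
Also, $\chi\ge M$ when $|x-x_0|=R$, and $\partial_\nu\chi\ge0$ on $\partial\Omega$ by \eqref{3.2}. Let $w$ be given by Lemma \ref{le2.2}, and let $\psi=w^{-1}$. The function $\psi$ is continuous, increasing and concave on $[0,w(M)]$, and of class $C^2$ away from $0$. Consider
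\[
Z(x,y)=v(x)-v(y)-\psi(\rho(x,y))-\chi(x)
\]
on the compact set where $x,y\in\Ob$, $|x-x_0|\le R$ and $\rho(x,y)\le w(M)$. Our aim is to show that $Z\le0$.

Suppose that $Z$ has a positive maximum at $(x,y)$. Since $\osc v\le M$, we have $|x-x_0|<R$ and $0<\rho(x,y)<w(M)$. Neither $x$ nor $y$ lies on $\partial\Omega$. Indeed, by \eqref{3.2} and the boundary condition, moving such a point along $-\nu$ would increase $Z$. Set
\[
d=|x-y|,\qquad e=\frac{x-y}{d},\qquad r=\rho(x,y)=md,\qquad t=\psi(r),\qquad\sigma=w'(t).
\]
Then $\psi'(r)=1/\sigma$ and $\psi''(r)=-w''(t)/\sigma^3$. Set also
\[
\bar\sigma=\sigma/m,\qquad\mu=r+\sigma=w(t)+w'(t)\le\delta,\qquad\tau=d+\sigma|\nabla\chi(x)|\le C\mu .
\]
Write $h_1=h(x,v(x))$ and $h_2=h(y,v(y))$. Since $Z(x,y)>0$, we have
\begin{equation}\label{3.4}
v(x)-v(y)>t+\chi(x).
\end{equation}
Thus $(h_1)$, $(h_2)$ and $d\le r$ give
\begin{equation}\label{3.5}
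h_1-h_2\le\omega(r)-\gamma(t).
\end{equation}

\smallskip
\noindent\emph{The operators at the maximum point.}
The gradients $p=\nabla v(x)$ and $q=\nabla v(y)$ satisfy
\[
\bar\sigma p=e+d\,\nabla\zeta(x)+\bar\sigma\nabla\chi(x)=e+O(\tau),\qquad
\bar\sigma q=e-d\,\nabla\zeta(y)=e+O(\tau).
\]
Let $W=\sqrt{1+|p|^2}$ and $b=p/(W\sqrt{1+\e W})$. At $x$, equation \eqref{3.1} reads
\[
-\tr\big((I-b\otimes b)D^2v(x)\big)=\frac{h_1}{\e+W^{-1}},\qquad\text{and}\qquad 1-|b|^2=\frac{\e+W^{-3}}{\e+W^{-1}} .
\]
Let $P$ be the projection onto $e^\perp$, and put $\lambda=(\e+\bar\sigma^3)/(\e+\bar\sigma)$. Since $W^{-1}=\bar\sigma(1+O(\mu))$, we have, uniformly in $\e$,
\[
\frac1{\e+W^{-1}}=\frac{1+O(\mu)}{\e+\bar\sigma},\qquad1-|b|^2=\lambda(1+O(\mu)),\qquad|Pb|\le\frac{|Pp|}{|p|}\le C\tau .
\]
The same statements hold at $y$, for the vector $\hat b$ built from $q$.

Apply Lemma \ref{le3.1} to $b$ and to $\hat b$, using the same basis with $e_N=e$. We obtain vectors $\xi_i$ and $\hat\xi_i$, of length at most $1$. Now reverse the sign of $\hat\xi_N$, which does not affect the factorization. Then
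\begin{equation}\label{3.6}
|P(\xi_i-\hat\xi_i)|\le C\tau^2,\qquad|e\cdot(\xi_i-\hat\xi_i)|\le C\tau\qquad(i<N),
\end{equation}
and
\begin{equation}\label{3.7}
\xi_N=\sqrt\lambda\,(1+O(\mu))\,e,\qquad\hat\xi_N=-\sqrt\lambda\,(1+O(\mu))\,e .
\end{equation}

\smallskip
\noindent\emph{The second order condition.}
Let $\dot\rho_i$ and $\ddot\rho_i$ be the first and second derivatives of $\rho$ at $(x,y)$ in the direction $(\xi_i,\hat\xi_i)$, and define $\dot m_i$, $\ddot m_i$ likewise. Then
\begin{align*}
\dot\rho_i&=m\,e\cdot(\xi_i-\hat\xi_i)+d\,\dot m_i,\\
\ddot\rho_i&=m\,\frac{|P(\xi_i-\hat\xi_i)|^2}{d}+2\dot m_i\,e\cdot(\xi_i-\hat\xi_i)+d\,\ddot m_i,
\end{align*}
where $|\dot m_i|\le C(|\xi_i|+|\hat\xi_i|)$ and $|\ddot m_i|\le C(|\xi_i|+|\hat\xi_i|)^2$. By \eqref{3.6} and \eqref{3.7},
\[
\ddot\rho_i\le C\Big(\frac{\tau^4}d+\mu\Big)\quad(i<N),\qquad
\dot\rho_N^{\,2}\ge4m^2\lambda(1-C\mu),\qquad\ddot\rho_N\le C\lambda .
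\]
The second derivative of $Z$ in each direction $(\xi_i,\hat\xi_i)$ is non-positive. Add these $N$ inequalities, and discard the non-positive terms $\psi''\dot\rho_i^{\,2}$ with $i<N$. Using the equation at $x$ and at $y$, and $|h_1|,|h_2|\le\Lambda$, we get
\begin{equation}\label{3.8}
\frac{h_2-h_1-C\mu}{\e+\bar\sigma}\le-4(1-C\mu)\,m^2\lambda\,\frac{w''(t)}{\sigma^3}+\frac C\sigma\Big(\frac{\tau^4}d+\mu+\lambda\Big)+C .
\end{equation}
Put $E=1+\e/\sigma^3\ge1$. Since $\bar\sigma\le\sigma\le\mu\le1$, we have
\[
\frac{m^2(\e+\bar\sigma^3)}{\sigma^3}\ge\theta_2E,\qquad
\frac{\e+\bar\sigma}\sigma\le E,\qquad
\frac{\e+\bar\sigma^3}\sigma\le\mu E,\qquad
\e+\bar\sigma\le\mu E .
\]
Multiply \eqref{3.8} by $\e+\bar\sigma$, and take $\delta$ so small that $\theta_2(1-C\delta)\ge\theta_1$. In view of \eqref{2.2},
\begin{align*}
h_1-h_2&\ge E\Big[4\theta_1w''(t)-C_1\Big(\mu+\frac{\tau^4}d\Big)\Big]\\
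&=E\Big[(\omega(r)-\gamma(t))^++\eta+(K-C_1)\mu-C_1\frac{\tau^4}d\Big].
\end{align*}
Moreover, $\tau^4/d\le8\mu+8\sigma^4|\nabla\chi(x)|^4/d$. Suppose that we know that
\begin{equation}\label{3.9}
\frac{\sigma^4|\nabla\chi(x)|^4}{d}\le C_2\,\mu,
\end{equation}
with $C_2$ depending only on the data. Choosing $K=C_1(9+8C_2)$, we then obtain $h_1-h_2\ge(\omega(r)-\gamma(t))^++\eta$, which contradicts \eqref{3.5}. Hence $Z\le0$, and in particular
\begin{equation}\label{3.10}
v(x_0)-v(y)\le\psi(\rho(x_0,y))\qquad\text{whenever }\rho(x_0,y)\le w(M).
\end{equation}
We now verify \eqref{3.9} in two situations.

\smallskip
\noindent\emph{The H\"older bound.}
Take $j=0$ in Lemma \ref{le2.2}, so that $\sigma^2\le r=md$. By \eqref{3.3}, the left-hand side of \eqref{3.9} is at most $C\sigma^2\le C\mu$. So \eqref{3.10} holds, with $K$, $\delta$ and $\eta$ determined by the data. By \eqref{2.2}, $w(t)\ge\eta t^2/8$, and hence $\psi(r)\le(8r/\eta)^{1/2}$. If instead $\rho(x_0,y)>w(M)$, then $v(x_0)-v(y)\le M\le(8\rho(x_0,y)/\eta)^{1/2}$. Therefore
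\begin{equation}\label{3.11}
v(x_0)-v(y)\le C_3|x_0-y|^{1/2}\qquad\text{for all }x_0\in\Ob\cap B_{2R},\ y\in\Ob\cap B_{4R}.
\end{equation}

\smallskip
\noindent\emph{The Lipschitz bound.}
Repeat the argument with $x_0\in\Omega\cap B_R$ and $j=1$. The maximum point now has $x\in B_{2R}$. By \eqref{3.3}, \eqref{3.4} and \eqref{3.11},
\[
|\nabla\chi(x)|^4\le C\chi(x)^2\le C(v(x)-v(y))^2\le CC_3^2\,d .
\]
Thus \eqref{3.9} holds again, and so does \eqref{3.10}, for a new choice of $K$, $\delta$ and $\eta$ determined by the data. This time $w(t)\ge\eta t$, so $\psi(r)\le r/\eta$. Letting $y\to x_0$ gives $|\nabla v(x_0)|\le1/(\theta_2\eta)$.
\end{proof}

\section{Regular and singular bounded variation solutions}\label{s4}

\subsection{Absence of singular solutions}\label{s4.1}

The first step is a standard De Giorgi argument.

\begin{lemma}\label{le4.1}
Under $(h_2)$, every bounded variation solution in $U$ is locally bounded in $\Ob\cap U$.
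\end{lemma}

\begin{proof}
Let $k,l>0$ and $G(s)=\min\{(s-k)^+,l\}$. Let $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$, and take $\phi=-\chi G(u)$. The coarea formula gives $|Du|=|D(u-G(u))|+|DG(u)|$. Also, $0\le\sqrt{1+|p|^2}-|p|\le1$, and $\nabla\phi=0$ a.e.\ on $\{\phi=0\}$. Therefore
\[
\A(u+\phi)-\A(u)\le-\int_\Omega\chi\,d|DG(u)|+\int_\Omega G(u)|\nabla\chi|\,dx+|\{u>k,\ \chi>0\}| .
\]
On $\{u>k\}$ we have $h(x,u)\le\Lambda_0:=\max_{\Ob}|h(\cdot,0)|$. Using \eqref{1.2} and letting $l\to\infty$, we get
\begin{equation}\label{4.1}
|D(\chi(u-k)^+)|(\Omega)\le\int_\Omega(2|\nabla\chi|+\Lambda_0\chi)(u-k)^+dx+|\{u>k,\ \chi>0\}| .
\end{equation}
Let $\overline B_{2R}\subset U$ and $k\ge1$. Set $k_n=k(2-2^{-n})$, $R_n=R(1+2^{-n})$ and $Y_n=\int_{\Omega\cap B_{R_n}}(u-k_n)^+dx$. Then $|\{u>k_{n+1}\}\cap B_{R_n}|\le2^{n+1}Y_n$. Apply \eqref{4.1} at level $k_{n+1}$, with a cutoff between $B_{R_{n+1}}$ and $B_{R_n}$. The embedding $BV(\Omega)\subset L^{N/(N-1)}(\Omega)$ and H\"older's inequality give
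\[
Y_{n+1}\le C\,4^n\,Y_n^{1+1/N},
\]
with $C$ independent of $k$. For large $k$ the quantity $Y_0$ is small, so that $Y_n\to0$. Hence $u\le2k$ in $\Omega\cap B_R$. The lower bound is symmetric.
\end{proof}

We will use the following classical facts. Let $A(p)=a(|p|)p$ be a smooth vector field with $cI\le DA\le c^{-1}I$ for some $c>0$. Let $B$ be a ball and $f\in L^\infty$. Let $v\in H^1(\Omega\cap B)$ be a bounded weak solution of $-\dv A(\nabla v)=f$ in $\Omega\cap B$, with $A(\nabla v)\cdot\nu=0$ on $\partial\Omega\cap B$. Then $\nabla v$ is locally H\"older continuous in $\Ob\cap B$ \cite{Li}, and so $\partial_\nu v=0$. By the linear theory \cite{ADN,GT}, $v\in W^{2,p}_{\rm loc}(\Ob\cap B)$ for all $p<\infty$, and $v\in C^2(\Omega\cap B)$ if $f$ is locally H\"older continuous.

\begin{theorem}\label{th4.1}
Assume $(h_1)$, $(h_2)$ and $(m_2)$. Then every bounded variation solution $u$ in an open set $U$ is regular. Moreover, suppose that $R\le1$, $\overline B_{6R}\subset U$, $|u|\le M_0$ in $\Omega\cap B_{6R}$, and $|h(x,s)|\le\Lambda$ for $x\in\Ob$ and $|s|\le M_0+1$. Then
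\[
|\nabla u|\le C(\Omega,\omega,\gamma,R,M_0,\Lambda)\quad\text{in }\Omega\cap B_R .
\]
\end{theorem}

\begin{proof}
By Lemma \ref{le4.1}, every point of $\Ob\cap U$ is the center of a ball as in the statement. Multiplying $u$ by a cutoff function, we may assume that $|u|\le M_0$ in $\Omega$ and that $u$ is a solution in $B_{5R}$.

\smallskip
\noindent\emph{Approximation.}
Set $M_1=M_0+1$. Subtract from $h$ the function $(\Lambda+1)\sgn(s)(|s|-M_0)^+$. This affects neither $(h_1)$, $(h_2)$ nor the equation for $u$, and it gives
\[
h(x,M_1)<0<h(x,-M_1)\quad\text{on }\Ob .
\]
Let $h_n$ be mollifications of $h$ in $(x,s)$. They satisfy $(h_1)$ and $(h_2)$. For large $n$ they also satisfy the above sign conditions, and $|h_n|\le2\Lambda+2$ on $\Ob\times[-M_1,M_1]$. Let $H$ and $H_n$ be the primitives of $h$ and $h_n$ in $s$ that vanish at $s=0$.

Choose $u_n\in C^\infty(\Ob)$ such that $|u_n|\le M_0$, $u_n\to u$ in $L^1(\Omega)$ and $\A(u_n)\to\A(u)$. For instance, mollify a bounded extension of $u$ whose derivative does not charge $\partial\Omega$; see \cite{AFP}. Choose $\e_n\downarrow0$ such that $\e_n\|\nabla u_n\|_{L^2}^2\to0$. Let $v_n$ minimize
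\[
J_n(v)=\frac{\e_n}2\int_\Omega|\nabla v|^2dx+\A(v)-\int_\Omega H_n(x,v)\,dx
\]
among the $v\in H^1(\Omega)$ with $|v|\le M_1$ and $v=u_n$ in $\Omega\setminus B_{4R}$. By the sign conditions and $(h_2)$, truncation at $\pm M_1$ does not increase $J_n$. Hence the constraint $|v|\le M_1$ can be removed, and $v_n$ is a weak solution of \eqref{3.1} with $\e=\e_n$ and $h=h_n$. By the facts recalled above, it has the smoothness required in Theorem \ref{th3.1}. Thus $|\nabla v_n|\le C_*$ in $\Omega\cap B_R$, with $C_*$ independent of $n$.

\smallskip
\noindent\emph{Identification of the limit.}
Since $J_n(v_n)\le J_n(u_n)$, a subsequence of $v_n$ converges in $L^1(\Omega)$ to a bounded $v\in BV(\Omega)$. The limit satisfies $v=u$ in $\Omega\setminus B_{4R}$ and $|\nabla v|\le C_*$ in $\Omega\cap B_R$. We use in turn the lower semicontinuity of $\A$, the concavity of $H$ in $s$, and \eqref{1.2} with $\phi=(v-u)/2$. This gives
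\begin{align*}
\A(v)-\A(u)&\le\int_\Omega\big(H(x,v)-H(x,u)\big)dx\\
&\le\int_\Omega h(x,u)(v-u)\,dx\le2\A\Big(\frac{u+v}2\Big)-2\A(u).
\end{align*}
So $\A(u)+\A(v)\le2\A((u+v)/2)$. By the strict convexity of $\sqrt{1+|p|^2}$, it follows that $\nabla u=\nabla v$ a.e. In particular, the field $z=\nabla u/\sqrt{1+|\nabla u|^2}$ satisfies $|z|\le c$ a.e.\ in $\Omega\cap B_R$, for some $c<1$.

\smallskip
\noindent\emph{The singular part vanishes.}
Let $\chi\in C_c^\infty(\Omega\cap B_R)$ with $0\le\chi\le1$, and let a subscript $\delta$ denote mollification. Take $\phi=t\chi(u_\delta-u)$ in \eqref{1.2}, with $0<t<1$, so that $D^s(u+\phi)=(1-t\chi)D^su$. Dividing by $t$ and letting $t\to0$, we find
\[
\int\chi\,d|D^su|\le\int\chi\,z\cdot(\nabla u_\delta-\nabla u)\,dx+\int\big(z\cdot\nabla\chi-\chi\,h(x,u)\big)(u_\delta-u)\,dx .
\]
Here $\nabla u_\delta=(\nabla u)_\delta+(D^su)_\delta$, and $(\nabla u)_\delta\to\nabla u$ in $L^1_{\rm loc}$. Letting $\delta\to0$ gives $\int\chi\,d|D^su|\le c\int\chi\,d|D^su|$. Hence $D^su=0$ in $\Omega\cap B_R$.

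Therefore $u\in W^{1,\infty}(\Omega\cap B_R)$, with $|\nabla u|\le C_*$, and by \eqref{1.2} it is a weak solution there. We may modify the field $p/\sqrt{1+|p|^2}$ for $|p|>C_*+1$ so as to make it uniformly elliptic. The facts recalled above then show that $u$ is regular.
\end{proof}

\subsection{Construction of singular solutions}\label{s4.2}

To recognize solutions we use a calibration. Let $z\in C^1(\Ob\cap U;\R^N)$ satisfy $|z|\le1$, $z\cdot\nu=0$ on $\partial\Omega\cap U$, and
\begin{equation}\label{4.2}
z=\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\ \text{ a.e.},\qquad z\cdot D^su=|D^su|,\qquad-\dv z=h(x,u)
\end{equation}
in $\Omega\cap U$. By convexity and the Gauss--Green formula,
\[
\A(u+\phi)-\A(u)\ge\int_\Omega z\cdot dD\phi=\int_\Omega h(x,u)\,\phi\,dx .
\]
Thus $u$ is a bounded variation solution in $U$.

Suppose that $0\in\Omega$. Let $X$ be an odd $C^2$ function near $0$, with $X'(0)=0$ and $X'(s)>0$ for $s\ne0$. Then $u(x)=X^{-1}(x_1)$ is continuous and of class $W^{1,1}$ near $0$, but its gradient is unbounded. The field $z=(1+X'(u)^2)^{-1/2}e_1$ is of class $C^1$, and it shows that $u$ is a singular local solution of
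\begin{equation}\label{4.3}
-\M u=\frac{X''(u)}{(1+X'(u)^2)^{3/2}} .
\end{equation}
The Example in Section \ref{s1} corresponds to $X(s)=s^3$.

\begin{theorem}\label{th4.2}
Suppose that $(P_1)$ has a positive solution, and define
\[
g(r)=\tfrac12\sgn(r)\,\omega(2|r|),\qquad f(s)=\tfrac12\sgn(s)\,\gamma(2|s|).
\]
Then $h(x,s)=g(x_1)-f(s)$ satisfies $(h_1)$ and $(h_2)$. For every $N\ge1$, the equation $-\M u=h(x,u)$ has a singular bounded variation solution in a ball centered at the origin.
\end{theorem}

\begin{proof}
For two arguments of the same sign, $(h_1)$ and $(h_2)$ follow from the subadditivity of $\omega$ and the superadditivity of $\gamma$. For arguments of opposite signs, they follow from the concavity of $\omega$ and the convexity of $\gamma$.

Let $w_0$ be a positive solution of $(P_1)$. By Lemma \ref{le2.1}(a), we may assume that $\omega(w_0)\ge\gamma$ and $0<w_0'\le1$ on $(0,\delta]$. For small $\delta$, the order preserving map
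\[
\sigma\mapsto\frac14\int_0^t(1+\sigma(s)^2)^{3/2}\Big(\omega\Big(\int_0^s\sigma\Big)-\gamma(s)\Big)^+ds
\]
sends $\{0\le\sigma\le1\}$ into itself. The image of $w_0'$ is at least $w_0'$, so the iterates increase to a fixed point $\sigma\ge w_0'$. Set $w(t)=\int_0^t\sigma$. Then $\omega(w)\ge\omega(w_0)\ge\gamma$, and hence
\[
4w''=(1+(w')^2)^{3/2}\big(\omega(w)-\gamma(t)\big),\qquad w(0)=w'(0)=0,\qquad w'>0\ \text{ in }(0,\delta].
\]
The function $X(s)=\frac12\sgn(s)\,w(2|s|)$ therefore satisfies $X''=(1+(X')^2)^{3/2}(g(X)-f(s))$. The conclusion follows from \eqref{4.3}.
\end{proof}

\section{Two sharp thresholds}\label{s5}

\subsection{Curvature independent of the height}

The next result identifies all the moduli of continuity for which the classical theory survives.

\begin{theorem}\label{th5.1}
Let $\Omega\subset\R^N$, $N\ge1$, be any bounded $C^2$ domain. Let $C^\omega$ be the space of the functions $h$ on $\Ob$ such that $|h(x)-h(y)|\le L\,\omega(|x-y|)$ for some $L$. Norm it by $\|h\|_\infty$ plus the least such $L$. The following assertions about the problem \eqref{1.1} with $h=h(x)$ are equivalent.
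\begin{enumerate}
\item[(i)] Condition \eqref{1.3} holds.
\item[(ii)] For every $h\in C^\omega$, all bounded variation solutions are regular.
\item[(iii)] For every $h\in C^\omega$, all bounded variation solutions are continuous in $\Omega$.
\item[(iv)] For regular solutions, $\|\nabla u\|_\infty$ is bounded in terms of $\Omega$, $\omega$ and upper bounds for $\|u\|_\infty$ and $\|h\|_{C^\omega}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{1.3} is unchanged when $\omega$ is multiplied by a positive constant. So (i) implies (ii) and (iv), by Lemma \ref{le2.3}(a) and Theorem \ref{th4.1}. Clearly (ii) implies (iii).

Suppose that \eqref{1.3} fails. We may assume that $B_{2r_0}(0)\subset\Omega$ and $\varpi(r_0)<1$. Take $\chi\in C_c^\infty(0,2r_0)$ with $0\le\chi\le1$ and $\chi(r_0)=1$. Define
\[
Y(r)=\chi(r)\big(1-\varpi(|r-r_0|)\big),\qquad z(x)=-Y(|x|)\frac x{|x|},
\]
and
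\[
h=-\dv z=Y'(|x|)+(N-1)\frac{Y(|x|)}{|x|}.
\]
Then $z\in C_c^1(\Omega;\R^N)$ and $h\in C^\omega$. Moreover,
\[
0\le\frac{Y(r)}{\sqrt{1-Y(r)^2}}\le\varpi(|r-r_0|)^{-1/2},
\]
and the right-hand side is integrable on $(0,2r_0)$. The function
\[
u(x)=\int_{|x|}^\infty\frac{Y(r)}{\sqrt{1-Y(r)^2}}\,dr+\mathbf 1_{\{|x|<r_0\}}
\]
belongs to $BV(\Omega)$ and satisfies \eqref{4.2}, because $Y(r_0)=1$. It is a solution of \eqref{1.1} that jumps across a sphere, so (iii) fails.

Finally, replace $Y$ by $(1-\e)Y$ and omit the jump. This gives uniformly bounded $C^2$ solutions with right-hand side $(1-\e)h$. Their gradients blow up on $|x|=r_0$ as $\e\to0$, so (iv) fails.
\end{proof}

\begin{rem}
If $\omega(r)=r\log^a(1/r)$ near $0$, with $a\ge0$, then \eqref{1.3} holds exactly when $a\le2$. Thus log-Lipschitz curvatures produce only regular solutions, whereas a curvature belonging to $W^{1,p}$ for all $p<\infty$ can produce jumps.
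\end{rem}

\subsection{The capillarity equation}

We now consider
\begin{equation}\label{5.1}
-\M u+\kappa u=g(x)\ \text{ in }\Omega,\qquad\partial_\nu u=0\ \text{ on }\partial\Omega,
\end{equation}
with $\kappa>0$. We write $[g]_\alpha=\sup_{x\ne y}|g(x)-g(y)|/|x-y|^\alpha$.

\begin{theorem}\label{th5.2}
Let $N\ge1$ and $0<\alpha<1$.
\begin{enumerate}
\item[(a)] Let $g\in C^{0,\alpha}(\Ob)$. Assume that either $\alpha>1/3$, or $\alpha=1/3$ and
\[
[g]_{1/3}^3<162\,\kappa^2 .
\]
Then every bounded variation solution in an open set $U$ is regular, and belongs to $C^{2,\alpha}_{\rm loc}(\Omega\cap U)$. In particular, \eqref{5.1} has a solution in $C^1(\Ob)\cap C^2(\Omega)$.
\item[(b)] There is a function $g$ with $[g]_{1/3}^3=162\,\kappa^2$ for which the equation has a singular local solution.
\item[(c)] If $\alpha\le1/3$, there is $g\in C^{0,\alpha}$ for which the equation has a local solution that is not of class $C^{0,\alpha'}$ for any $\alpha'>\alpha$.
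\end{enumerate}
\end{theorem}

\begin{proof}
Take $\gamma(t)=\kappa t$ and $\omega(r)=Lr^\alpha$.

(a) Choose $L>[g]_\alpha$, with $L^3<162\,\kappa^2$ if $\alpha=1/3$. Lemma \ref{le2.3}(b) gives $(m_2)$, so Theorem \ref{th4.1} and the interior Schauder theory apply. A bounded variation solution of \eqref{5.1} is obtained by minimizing $\A(u)+\int_\Omega(\kappa u^2/2-gu)\,dx$ in $BV(\Omega)\cap L^2(\Omega)$.

(b) For $\alpha=1/3$ and $L^3=162\,\kappa^2$, the problem $(P_1)$ has the positive solution $w=\kappa t^3/48$. In Theorem \ref{th4.2} we then have $f(s)=\kappa s$ and $[g]_{1/3}=L$.

(c) Take $X(s)=\sgn(s)|s|^{1/\alpha}$, so that $u=\sgn(x_1)|x_1|^\alpha$. Since $1/\alpha\ge3$, the right-hand side of \eqref{4.3} is a locally Lipschitz function of $u$. Hence $g=\kappa u-\M u$ is of class $C^{0,\alpha}$.
\end{proof}

\begin{rem}
Theorem \ref{th4.1} is local. So, at $\alpha=1/3$, it suffices that the inequality in (a) hold for the seminorm of $g$ on some neighborhood of each point. If $\kappa u$ is replaced by $\kappa|u|^{\beta-1}u$, with $\beta\ge1$, then $(h_2)$ holds with $\gamma(t)=2^{1-\beta}\kappa t^\beta$. Lemma \ref{le2.3}(b) and Theorems \ref{th4.1} and \ref{th4.2} then show that the critical exponent is $\beta/(\beta+2)$ in every dimension, and they determine the critical constant as well.
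\end{rem}

\end{document}
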